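\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Mexican hat interactions with finite propagation speed yield wave instabilities at any damping and in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when local excitation and lateral inhibition can make a wave the first instability of a scalar field. The propagation delay is treated exactly. A suitable kernel with a single sign change exists in every dimension and at all finite propagation speeds, with one exception: first-order elements on the line with a common speed. Every phase speed above the inhibitory propagation speed is attained. For first-order elements with a common speed in two and three dimensions, no other phase speed is possible. On the line, a difference of Gaussians already yields waves at any damping. Finally, the constructed instabilities generate travelling waves of the nonlinear equation.
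\end{abstract}

\section{Introduction}

Nonlocal coupling organizes the activity of many extended systems, and neural tissue is the standard example \cite{WC,Amari}. Signals need time to cross the range of the coupling. The resulting delay does not move the threshold of stationary patterns, but it may create oscillatory instabilities \cite{HBW,AH}. A common rule of thumb links stationary patterns to local excitation with lateral inhibition, the Mexican hat, and links waves to the inverted hat.

Hutt \cite{Hutt} questioned this rule. He considered damped oscillators on the line, coupled by gamma-distributed excitation and exponential inhibition, and found wave instabilities in the presence of local excitation. His analysis follows \cite{AH,HA} and keeps only the first order in the inverse propagation speed. His simulation uses weak damping. Moreover, the kernels for which he obtains a nonzero critical wavenumber have a second, outer zone of excitation, as he points out. This leaves open whether a single sign change suffices, and whether the effect survives in the overdamped regime of synaptic dynamics. Higher dimensions are named there as future work.

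Later studies derived amplitude equations near a wave instability \cite{VCM} and treated planar fields with particular kernels \cite{Coombes,Spek}. Others computed Hopf curves and normal forms on bounded domains \cite{Veltz,vG}, or used a different temporal filter \cite{Sham}. For a constant delay, waves were studied in \cite{RBH}, and Senk et al.\ \cite{Senk} proved that a single population cannot generate them. We know of no result that decides, for distance-dependent delay, which dimensions and temporal operators allow a Mexican hat to lose stability to a wave before any other mode.

Theorem~\ref{main} answers this question and also describes the attainable phase speeds. Theorem~\ref{classic} gives an explicit criterion that covers Hutt's kernels and Gaussian kernels. No expansion in the propagation speed is used.

Section~\ref{model} sets up the model, states the main theorem and proves its negative part. Section~\ref{appl} treats the classical kernels, constructs kernels with prescribed phase speed, and passes to the nonlinear equation. A summary follows, and two kernel computations are placed in the Appendix.

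\section{The generic model}\label{model}

We take the model of \cite{Hutt} in $d\ge1$ dimensions:
\begin{align}
P(\partial_t)V(x,t)=I_0&+a_K\int_{\R^d}K(y)\,S\big[V(x-y,t-|y|/v_K)\big]\,dy\nonumber\\
&-a_L\int_{\R^d}L(y)\,S\big[V(x-y,t-|y|/v_L)\big]\,dy .\label{field}
\end{align}
Here $K$ and $L$ are radial probability densities, $a_K>a_L>0$, and $0<v_K,v_L<\infty$. We call the net kernel $M=a_KK-a_LL$ a \emph{Mexican hat} if it takes both signs and, for some $R_0$, is nonnegative for $|x|<R_0$ and nonpositive for $|x|>R_0$.

The real polynomial $P$ has degree $n\ge1$ and includes any linear local dynamics. Its zeros lie in the open left half plane, and
\[
P(\lambda)=1+\gamma\lambda+\beta\lambda^2+\cdots .
\]
Thus $\gamma>0$, and $\beta>0$ exactly when $n\ge2$. We assume throughout that
\begin{equation}\label{P}
P(i\omega)\notin[0,1]\qquad\text{for all real }\omega\neq0 .
\end{equation}
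This is automatic for $n\le4$, because $\arg P(i\omega)$ increases strictly from $0$ towards $n\pi/2$. It is also automatic if all zeros are real, because then $|P(i\omega)|>1$.

\paragraph{Linear stability.}
Let $V_0$ be a constant stationary state. The gain $s=S'(V_0)>0$ is the control parameter. Let $\nu$ be the distribution of one coordinate of a uniform point on the unit sphere $\mathbb S^{d-1}$, and put $j_d(z)=\int\cos(zt)\,d\nu(t)$. In particular $j_1=\cos$, $j_2=J_0$ and $j_3(z)=\sin z/z$. For a radial function $f$ write $f^\circ(r)=|\mathbb S^{d-1}|r^{d-1}f(r)$ for its radial density. A perturbation with growth rate $\lambda$ and wavenumber $k\ge0$ satisfies
\begin{equation}\label{char}
sQ(\lambda,k)=1,\qquad Q=\M/P,
\end{equation}
where
\[
\M(\lambda,k)=\int_0^\infty\big[a_KK^\circ(r)e^{-\lambda r/v_K}-a_LL^\circ(r)e^{-\lambda r/v_L}\big]j_d(kr)\,dr .
\]
If $f\in L^1(0,\infty)$ has the cosine and sine transforms
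\[
\phi(\kappa)=\int_0^\infty f(r)\cos\kappa r\,dr,\qquad \eta(\kappa)=\int_0^\infty f(r)\sin\kappa r\,dr ,
\]
then
\begin{equation}\label{avg}
\int_0^\infty f(r)e^{-i\omega r}j_d(kr)\,dr=\av\phi-i\av\eta,\qquad
\av\phi:=\int\phi(\omega+kt)\,d\nu(t).
\end{equation}
By the Riemann--Lebesgue lemma these averages vanish as $k\to\infty$, uniformly for bounded $\omega$.

A \emph{mode} is a pair $(\omega,k)\in[0,\infty)^2$. It is \emph{neutral} at gain $s$ if $sQ(i\omega,k)=1$. Define
\[
\frac1{s_c}=\max\{Q(i\omega,k):Q(i\omega,k)\in\R\},\qquad \frac1{s_T}=\max_k\M(0,k).
\]
Both maxima exist, since $Q(0,0)=a_K-a_L>0$ and $Q(i\omega,k)\to0$ at infinity. The stationary threshold $s_T$ satisfies $s_T\ge s_c$. For $s<s_c$, Eq.~(\ref{char}) has no root with $\re\lambda\ge0$. Indeed, there is none at $s=0$, and roots can enter the right half plane neither through the imaginary axis nor from infinity.

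The modes that are neutral at $s_c$ are called \emph{critical}. We say that the \emph{first instability is a wave} if every critical mode has $\omega>0$ and $k>0$. In that case $s_c<s_T$, and $\omega/k$ is the phase speed. The wave instability is \emph{simple} if there is only one critical mode $(\omega_c,k_c)$ and
\begin{equation}\label{trans}
\re\partial_\lambda Q=\partial_\omega\im Q<0\qquad\text{at }(i\omega_c,k_c).
\end{equation}
The critical root is then simple. It moves into the right half plane as $s$ increases, because $d\lambda/ds=-1/(s^2\partial_\lambda Q)$.

\begin{theorem}\label{main}
Fix $d$, $P$, $v_K$ and $v_L$.
\begin{enumerate}
\item[(a)] Let $n=1$ and $v_K=v_L=v$, and let the kernels be arbitrary. If $d=1$, then $s_c=s_T$. If $d=2$ or $3$, every mode that is neutral at a gain $s<s_T$ satisfies $\omega>vk$.
\item[(b)] Exclude only the case in which $d=n=1$ and $v_K=v_L$. For every $c>v_L$ there is a Mexican hat whose first instability is a simple wave instability with phase speed $c$. Both $K$ and $L$ can be chosen smooth, compactly supported and radially nonincreasing. If $d=1$, the same holds for every $c\in(0,v_L)$, apart from the monotonicity of $L$.
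\end{enumerate}
\end{theorem}

Hence a Mexican hat with a wave as first instability exists \emph{if and only if} we are outside the case $d=n=1$, $v_K=v_L$. For first-order elements with a common speed $v$ in two or three dimensions, the set of attainable phase speeds is exactly $(v,\infty)$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Choose units with $v=1$, and put $\tilde M(k)=\M(0,k)\le1/s_T$. Let $(\omega,k)$ be neutral at a gain $s<s_T$, so that $\omega>0$. Since $\re P(i\omega)=1$,
\begin{equation}\label{real}
\frac1s=\int_0^\infty M^\circ(r)\cos(\omega r)\,j_d(kr)\,dr .
\end{equation}
For $d=1$ the right side is $\frac12\tilde M(k+\omega)+\frac12\tilde M(|k-\omega|)\le1/s_T$, a contradiction.

Now suppose $\omega\le k$. For $d=3$ the right side equals
\[
\frac{k+\omega}{2k}\tilde M(k+\omega)+\frac{k-\omega}{2k}\tilde M(k-\omega)\le\frac1{s_T},
\]
again a contradiction. For $d=2$ the Appendix provides functions $p_\omega\ge0$ of mass $\omega$, pointwise nondecreasing in $\omega\in(0,k]$, such that
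\begin{equation}\label{planar}
\frac{\sin\omega r}{r}J_0(kr)=\int_0^\infty p_\omega(\kappa)J_0(\kappa r)\,d\kappa .
\end{equation}
For $0<\omega'<\omega$ it follows that
\[
\int_0^\infty M^\circ(r)\frac{\sin\omega r-\sin\omega'r}{(\omega-\omega')r}J_0(kr)\,dr
=\int_0^\infty\frac{p_\omega-p_{\omega'}}{\omega-\omega'}\,\tilde M\,d\kappa\le\frac1{s_T}.
\]
As $\omega'\uparrow\omega$, dominated convergence and (\ref{real}) give $s\ge s_T$, which is the same contradiction.
\end{proof}

\section{Application to specific models}\label{appl}

\subsection*{Gamma-distributed and Gaussian kernels}

We begin with the setting of \cite{Hutt}, namely $d=1$ and $P=1+\gamma\lambda+\lambda^2$. Let $K_1$ and $L_1$ be even probability densities, and put
\[
K(x)=q_K^{-1}K_1(x/q_K),\qquad L(x)=q_L^{-1}L_1(x/q_L),\qquad m=a_L/a_K\in(0,1).
\]
Write $F(\zeta)=2\int_0^\infty L_1(x)e^{-\zeta x}dx$ and $F(i\kappa)=\phi(\kappa)-i\eta(\kappa)$. We assume $\phi\ge0$.

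\begin{theorem}\label{classic}
Fix $\gamma,m,v_K,v_L$, and suppose that
\begin{equation}\label{crit}
m\,\eta(\kappa)^2>2\gamma^2\phi(\kappa)\qquad\text{for some }\kappa\in\R .
\end{equation}
Then there are $\delta,C>0$ such that the following holds for all sufficiently small $q_K$ and large $q_L$. An exponentially growing mode exists at a gain below $(1-\delta)s_T$. The first instability is a wave, and each critical mode satisfies $|\omega/k-v_L|\le C/q_L$.

If (\ref{crit}) fails, then $s_c/s_T\to1$ as $q_K\to0$ and $q_L\to\infty$.
\end{theorem}

\begin{proof}
Rescale $s$ so that $a_K=1$, and let $\tilde K_1$ be the Fourier transform of $K_1$. Uniformly in $k$ and for bounded $\lambda$ with $\re\lambda\ge0$,
\begin{equation}\label{lim}
\M=\tilde K_1(q_Kk)-\frac m2\sum_\pm F\big(q_L(\lambda/v_L\pm ik)\big)+o(1).
\end{equation}
The function $F$ vanishes at infinity in the closed right half plane. Since $\phi\ge0$, we have $\re\M(i\omega,k)\le1$. Also $\M(0,1)\to1$. Hence $s_T\ge1$ and $s_T\to1$.

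For a complex number $z$ put $\Pi(z)=\re z+(\im z/\gamma)^2$. For real $\varrho$ and $\omega$,
\begin{equation}\label{Pi}
\Pi\big(\varrho P(i\omega)\big)=\varrho+\varrho(\varrho-1)\omega^2 .
\end{equation}
Condition (\ref{crit}) says that $\Pi(1-\frac m2F(i\kappa))>1$.

Assume (\ref{crit}). As $\eta$ is odd, we may take $\eta(\kappa)>0$. For a small fixed $\alpha>0$, the number $z=1-\frac m2F(\alpha+i\kappa)$ lies in the open first quadrant and satisfies $\Pi(z)>1$. Write $z=\varrho P(i\omega_0)$ with $\varrho,\omega_0>0$. Then (\ref{Pi}) forces $\varrho>1$. Consider the path
\[
\lambda=i\omega+\alpha v_L/q_L,\qquad k=\omega/v_L-\kappa/q_L ,
\]
with $\omega$ near $\omega_0$. By (\ref{lim}), $Q$ converges uniformly on this path to $z/P(i\omega)$, whose imaginary part changes sign at $\omega_0$. So $Q$ is real and equal to $\varrho+o(1)$ at some point of the path. This gives a growing mode at the gain $1/\varrho+o(1)$. In particular $s_c\le1-\delta$ for some $\delta>0$.

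Next consider any critical mode, assuming only $s_c\le1-\delta$. From $P(i\omega)=s_c\M$ and $|\M|\le2$ we see that $\omega$ is bounded. From $\re\M\le1$ we get $\omega^2\ge\delta$. Therefore the term with the plus sign in (\ref{lim}) tends to zero, and
\begin{equation}\label{critmode}
s_c^{-1}P(i\omega)=\tilde K_1(q_Kk)-\tfrac m2F(i\kappa')+o(1),\qquad\kappa'=q_L(\omega/v_L-k).
\end{equation}
The imaginary part of the left side is at least $\gamma\sqrt\delta$, so $\kappa'$ is bounded. This proves the first part.

Finally, let (\ref{crit}) fail and suppose $s_c\le1-\delta$ along some sequence. Apply $\Pi$ to (\ref{critmode}). By (\ref{Pi}) the left side gives at least $1/(1-\delta)$, whereas the right side gives at most $1+o(1)$. This is impossible.
\end{proof}

The kernels of \cite{Hutt} are $K_1\propto|x|^{p-1}e^{-|x|}$ and $L_1=\frac12e^{-|x|}$. For $p\le1$ and $q_K<q_L$ the ratio $a_KK/a_LL$ decreases strictly in $|x|$, from a value above one to zero. So $M$ is a Mexican hat. Here $\phi=1/(1+\kappa^2)$ and $\eta=\kappa/(1+\kappa^2)$, and (\ref{crit}) becomes
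\[
\gamma^2<\frac{a_L}{2a_K}.
\]
The values $\gamma=0.2$ and $a_L/a_K=0.8$ of \cite{Hutt} satisfy this. His family therefore contains kernels with a single sign change whose first instability is a wave, at any propagation speeds. They lie outside the regime of the large-speed expansion, because the delay $q_L/v_L$ is long.

Two Gaussians with $q_K<q_L$ also form a Mexican hat. Now $\phi=e^{-\kappa^2/2}$, while integration by parts gives $\eta\sim\sqrt{2/\pi}/\kappa$. Thus (\ref{crit}) holds for \emph{every} damping and every ratio $m$. This includes the alpha-function synapse $\gamma=2$ and all overdamped synapses.

\subsection*{Kernels with a prescribed phase speed}

We now prove Theorem~\ref{main}(b). Choose units in which $\gamma=1$ and $v_L=1$. We shall combine narrow excitation with weak, broad inhibition. The main part of the inhibition is designed so that a whole set of modes is marginal at leading order. A smaller correction then selects one mode from this set.

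The Appendix constructs a smooth function $u$ with
\begin{equation}\label{u}
u(r)\asymp(1+r)^{-4},\qquad -u'(r)\asymp r(1+r)^{-6}\qquad(r\ge0),
\end{equation}
whose cosine transform $\phi_u$ is positive on $(-1,1)$ and zero elsewhere. Here $\asymp$ means two-sided bounds with positive constants. The Appendix also shows that, for the profiles used below,
\begin{equation}\label{hilbert}
\eta(\kappa)=\frac1\pi\int\frac{\phi(y)}{\kappa-y}\,dy\qquad\text{for }\kappa\notin\operatorname{supp}\phi .
\end{equation}
In particular the sine transform $\eta_u$ is analytic on $(1,\infty)$, with $\eta_u>0$, $\eta_u'<0$ and $\eta_u''>0$ there.

The construction has three ingredients.
\begin{itemize}
\item A smooth function $\mu\asymp(1+r)^{-4}$ on $[0,\infty)$, with cosine transform $\phi\ge0$ and sine transform $\eta$.
\item Even functions $\psi_\tau(\kappa)$, $\tau\in[-1,1]$, smooth in $(\tau,\kappa)$ and supported in a common compact set. Let $g_\tau$ be the even Schwartz function with cosine transform $\psi_\tau$.
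\item A function $w\ge0$ on $[0,\infty)$ that is smooth, nonincreasing, compactly supported and constant near $0$. We take $w=0$ unless $d=n=1$.
\end{itemize}
With the averages (\ref{avg}) taken at $(\Omega,k)\in[0,\infty)^2$, define
\begin{gather*}
A=\av\phi,\qquad B=\Omega-\av\eta,\qquad Z=\{A=B=0\},\qquad G_\tau=\av{\psi_\tau}+\Theta,\\
\Theta=-\beta\Omega^2+\int_0^\infty w(r)\big[\cos\Omega r-\cos(\Omega r/v_K)\big]\cos kr\,dr .
\end{gather*}
These functions are of class $C^2$.

\begin{lemma}\label{select}
Suppose that each $G_\tau$ has a unique minimizer $z_\tau=(\Omega_\tau,k_\tau)$ on $Z$, continuous in $\tau$, with the following properties.
\begin{enumerate}
\item[(i)] $\Omega_\tau>0$, $k_\tau>0$ and $G_\tau(z_\tau)<0$.
\item[(ii)] Near $z_\tau$ we have $A\equiv0$ and $\partial_\Omega B>0$. Along the curve $Z$, the second derivative of $G_\tau$ at $z_\tau$ is positive.
\item[(iii)] $c$ lies strictly between $\Omega_{-1}/k_{-1}$ and $\Omega_1/k_1$.
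\end{enumerate}
Then there is a Mexican hat whose first instability is a simple wave instability with phase speed $c$. The kernels are smooth and compactly supported, and $K$ is radially nonincreasing. If $\mu$ is a multiple of $u$, then $L$ is radially nonincreasing too.
\end{lemma}

\begin{proof}
\emph{Step 1: the kernels.} Let $\eps>0$ be small and put $\rho=\eps^3$. Let $H$ be a smooth, radially nonincreasing probability density supported in the unit ball, with Fourier transform $0\le\tilde H\le1$. The self-convolution of a smooth, radially nonincreasing bump will do. Put
\[
\ell(r)=\frac{\mu(r)+\eps g_\tau(r)}{|\mathbb S^{d-1}|\,r^{d-1}} .
\]
This function is positive for small $\eps$. If $\mu$ is a multiple of $u$, it is also decreasing, by (\ref{u}) and $|g_\tau'(r)|\le Cr(1+r)^{-6}$.

Let $\vartheta(r)\ge r$ be smooth and nondecreasing, equal to $2\rho$ on $[0,\rho]$ and to $r$ on $[3\rho,\infty)$. Let $\chi$ be a smooth nonincreasing cutoff, equal to $1$ on $[0,\eps^{-2}]$ and to $0$ beyond $2\eps^{-2}$. With $X=\eps x$, define
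\begin{align*}
\eps^{-d}a_KK(x)&=\rho^{-d}H(X/\rho)+\tfrac12\eps^2w(|X|),\\
\eps^{-d}a_LL(x)&=\eps\,\ell\big(\vartheta(|X|)\big)\chi(|X|)+\tfrac12\eps^2w(|X|).
\end{align*}
Then $a_K=1+O(\eps^2)$ and $a_L=O(\eps)$, and the stated smoothness and monotonicity hold. For $|X|\le\rho$,
\[
\eps^{-d}M=\rho^{-d}H(X/\rho)-\eps\ell(2\rho).
\]
This is radially nonincreasing. It is positive at the origin, since $\ell(2\rho)=O(\rho^{1-d})$, and negative at $|X|=\rho$. Outside this ball $M\le0$. So $M$ is a Mexican hat.

\emph{Step 2: expansion.} In the variable $X$, the inhibition has radial density $\eps\mu+\eps^2(g_\tau+w)+O(\eps^3)$ in $L^1((1+r^2)dr)$. The narrow excitation contributes $\tilde H(\rho k)+O(\rho\Omega)$ to $\M(i\eps\Omega,\eps k)$. From now on $\M$ and $Q$ are evaluated at $(i\eps\Omega,\eps k)$. Write
\[
P(i\eps\Omega)=P_r+iP_i,\qquad P_r=1-\beta\eps^2\Omega^2+O(\eps^4),\qquad P_i=\eps\Omega+O(\eps^3).
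\]
For bounded $\Omega$, define
\[
A^\eps=\eps^{-2}\Big(1-\frac{\re\M}{P_r}\Big),\qquad
B^\eps=\eps^{-1}\Big(\frac{P_i\re\M}{P_r}-\im\M\Big).
\]
Then $\im Q=-\eps P_rB^\eps/|P|^2$. Where $B^\eps=0$ we have $Q=1-\eps^2A^\eps$. By (\ref{avg}),
\begin{align}
P_rA^\eps&=\eps^{-2}\big(1-\tilde H(\rho k)\big)+\eps^{-1}A+G_\tau+O(\eps),\label{Aexp}\\
B^\eps&=B-\Omega\big(1-\tilde H(\rho k)\big)+O(\eps).\label{Bexp}
\end{align}
These expansions are uniform in $\tau$, in $k\ge0$ and for bounded $\Omega$. On bounded sets of $(\Omega,k)$ they also hold in $C^2$, and there $1-\tilde H(\rho k)=O(\eps^6)$ in $C^2$.

\emph{Step 3: a candidate.} Near $z_\tau$ we have $A\equiv0$, so $(A^\eps,B^\eps)\to(G_\tau,B)$ in $C^2$, uniformly in $\tau$. The stationary points of $A^\eps$ on $\{B^\eps=0\}$ solve
\[
B^\eps=0,\qquad\partial_kA^\eps\,\partial_\Omega B^\eps-\partial_\Omega A^\eps\,\partial_kB^\eps=0 .
\]
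By (ii), $z_\tau$ is a nondegenerate solution of the limiting system. The implicit function theorem and compactness of $[-1,1]$ give, for small $\eps$, exactly one solution $z_\tau^\eps$ within a fixed small distance of $z_\tau$. It is continuous in $\tau$ and tends to $z_\tau$ uniformly. By (i), $Q>1$ at $z_\tau^\eps$. Hence $s_c<1$.

\emph{Step 4: no other mode is critical.} Take sequences $\eps\to0$ and $\tau\to\tau_*$, and corresponding critical modes $(\eps\Omega,\eps k)$. Put $\omega=\eps\Omega$. From $P(i\omega)=s_c\M$ and $|\M|\le2$ we see that $\omega$ is bounded. Thus $\M=\tilde H(\rho k)+O(\eps)$, and $P(i\omega)$ lies within $O(\eps)$ of $[0,1]$. Assumption (\ref{P}) gives $\omega\to0$. Taking imaginary parts then gives $\omega=O(\eps)$. So $\Omega$ is bounded and Step~2 applies.

A critical mode minimizes $A^\eps$ subject to $B^\eps=0$. Therefore $A^\eps\le G_{\tau_*}(z_{\tau_*})+o(1)$ along our sequence. The first two terms in (\ref{Aexp}) are nonnegative, and $G_\tau$ is bounded. It follows that $1-\tilde H(\rho k)\to0$ and, using (\ref{Bexp}), that
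\[
A\to0,\qquad B\to0,\qquad\limsup G_\tau\le G_{\tau_*}(z_{\tau_*})<0 .
\]
If $k\to\infty$ along a subsequence, then $\av\eta$, $\av{\psi_\tau}$ and the integral in $\Theta$ tend to zero. This forces $\Omega\to0$ and $G_\tau\to0$, a contradiction. So $k$ is bounded. Every limit point lies in $Z$ and minimizes $G_{\tau_*}$, and hence equals $z_{\tau_*}$.

By Step~3, for small $\eps$ and all $\tau$ the only critical mode is therefore $\eps z_\tau^\eps$. Since $\partial_\Omega B^\eps>0$ there, (\ref{trans}) holds. Its phase speed is continuous in $\tau$. By (iii) it equals $c$ for some $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) for $d\ge2$]
Let $c>1$. Choose $z_0=(\Omega_0,k_0)$ with $\Omega_0=ck_0$ and $\Omega_0-k_0>1$. Let $\mu$ be the positive multiple of $u$ for which $B(z_0)=0$.

The support of $\nu$ is $[-1,1]$, so $A=0$ exactly on the wedge $\Omega\ge k+1$. Put $y=k^2$. On the wedge,
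\[
\partial_\Omega B>1,\qquad\partial_yB=-\frac1{2k}\int t\,\eta'(\Omega+kt)\,d\nu(t)<0 ,
\]
because $\eta$ is decreasing and convex. Near points with $k=0$ and $\Omega>1$, the function $B$ is analytic in $(\Omega,y)$, and $\partial_yB=-\eta''(\Omega)/2d<0$ at $k=0$.

On the edge of the wedge, $B(k+1,k)$ increases strictly to infinity, and it is negative at $k=k_0$. Also $B\to\infty$ as $\Omega\to\infty$. Hence $Z$ is a compact arc that joins the axis $k=0$ to the edge and has $z_0$ in its interior. We may write it as
\[
k^2=Y(\Omega),\qquad\Omega_a\le\Omega\le\Omega_b,\qquad Y\in C^2,\quad Y'>0 .
\]
Inside the wedge, $B$ increases strictly along each ray from the origin. So every ray meets $Z$ at most once, and $\Omega/k$ is strictly monotone along $Z$.

Next, $\av{e^{N\kappa}}=e^{N\Omega}E(y)$ with $E(y)=\int\cosh(Nt\sqrt y)\,d\nu(t)$. The power series of $E$ shows that $E\ge1$ and $E',E''\ge0$. Choose $N>0$ so large that $2NY'+Y''\ge0$ on the arc and $N^2>2\beta$. Then $f(\Omega)=e^{N\Omega}E(Y(\Omega))-\beta\Omega^2$ satisfies
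\[
f''=e^{N\Omega}\big[N^2E+(2NY'+Y'')E'+Y'^2E''\big]-2\beta>0 .
\]
For small $\delta>0$ and large $C$, set
\[
\psi_\tau(\kappa)=e^{N\kappa}-f'(\Omega_0+\delta\tau)\,\kappa-C\qquad(1\le\kappa\le2\Omega_b),
\]
and extend this to a smooth even family with compact support. Since $\av\kappa=\Omega$, we have on $Z$
\[
G_\tau=f(\Omega)-f'(\Omega_0+\delta\tau)\,\Omega-C .
\]
This function has a unique, nondegenerate and negative minimum at $\Omega=\Omega_0+\delta\tau$. All hypotheses of Lemma~\ref{select} hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) for $d=1$]
Let $c>0$, $c\ne1$. Put $\kappa_\pm=\Omega\pm k$ and $D(\kappa)=\kappa-\eta(\kappa)$. Then
\[
2A=\phi(\kappa_+)+\phi(\kappa_-),\qquad2B=D(\kappa_+)+D(\kappa_-).
\]
The function $D$ is odd. By (\ref{hilbert}), $D'>1$ outside the support of $\phi$.

\emph{Choice of $\mu$.} We seek a point $z_0=(ck_0,k_0)$, $k_0>0$, whose coordinates $\kappa_1=(c+1)k_0$ and $\kappa_2=(c-1)k_0$ lie outside the support of $\phi$ and satisfy
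\begin{equation}\label{D}
D(\kappa_1)=-D(\kappa_2)\neq0,\qquad\kappa_1D'(\kappa_1)+\kappa_2D'(\kappa_2)>0 .
\end{equation}
For $c>1$, take $\kappa_2>1$ and let $\mu$ be the multiple of $u$ with $B(z_0)=0$. Then (\ref{D}) holds because $D'>1$ on $(1,\infty)$.

For $c<1$, take any $k_0>0$ and a small $b>0$, and put
\[
\mu(r)=C_b\,b\,u(br)\,(2+\cos\kappa_0r),\qquad\kappa_0=\kappa_1-2b .
\]
Its cosine transform is nonnegative and is supported within distance $b$ of $0$ and $\pm\kappa_0$. Its sine transform is
\[
\eta(\kappa)=C_b\Big[2\eta_u\Big(\frac\kappa b\Big)+\frac12\eta_u\Big(\frac{\kappa-\kappa_0}b\Big)+\frac12\eta_u\Big(\frac{\kappa+\kappa_0}b\Big)\Big].
\]
As $b\to0$, Eq.~(\ref{hilbert}) gives $\eta(\kappa_1)/C_b\to\frac12\eta_u(2)>0$, while $\eta(\kappa_2)/C_b$ and $\eta'(\kappa_2)/C_b$ are $O(b)$. So the constant $C_b$ determined by $B(z_0)=0$ is positive and bounded. Moreover $D(\kappa_2)\to\kappa_2\neq0$ and $D'(\kappa_2)\to1$. Since $\kappa_1>|\kappa_2|$ and $D'(\kappa_1)>1$, conditions (\ref{D}) hold for small $b$.

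\emph{Choice of $w$.} We need $\Theta(z_0)<0$. For $n\ge2$ this holds with $w=0$. For $n=1$ we have $v_K\ne1$, and we consider
\[
T(R)=\int_0^R\big[\cos(ck_0r)-\cos(ck_0r/v_K)\big]\cos(k_0r)\,dr .
\]
If $c=v_K$, then $T(R)=-R/2+O(1)$. Otherwise $T$ is a finite sum of sines that does not vanish identically, and it has mean zero. In both cases $T(R)<0$ for some $R>0$. Let $w$ be a smooth nonincreasing approximation of the indicator of $[0,R]$.

\emph{Choice of $\psi_\tau$.} The inequality in (\ref{D}) says that $Z$ crosses the ray through $z_0$ transversally. Parametrize a short arc of $Z$ through $z_0$ smoothly as $\zeta_\tau$, $\tau\in[-1,1]$, so that the phase speeds at its ends lie on opposite sides of $c$. On a short enough arc, $\Theta<0$, and the coordinates $\kappa_1(\tau),\kappa_2(\tau)$ of $\zeta_\tau$ keep all the properties above.

Choose a smooth, even, compactly supported family $\psi^0_\tau\ge-1$ that equals $-1$ exactly at $\pm\kappa_1(\tau)$ and $\pm\kappa_2(\tau)$, with positive second derivative at these points. Then $\av{\psi^0_\tau}=-1$ exactly when both $\kappa_+$ and $\kappa_-$ are among these four values. By the first part of (\ref{D}), only three such modes lie in $Z$. They are $\zeta_\tau$ and the stationary modes $(0,\kappa_1(\tau))$ and $(0,|\kappa_2(\tau)|)$.

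Put $\psi_\tau=\Lambda\psi^0_\tau$ with $\Lambda$ large. On $Z$ the functions $\Omega$ and $\Theta$ are bounded, and $\av{\psi^0_\tau}\to0$ as $k\to\infty$. Hence minimizers of $G_\tau$ on $Z$ exist, and as $\Lambda\to\infty$ they approach the three modes, uniformly in $\tau$.

Near the stationary modes $G_\tau\ge-\Lambda+\Theta$, and $\Theta$ is arbitrarily small there because $\Theta(0,k)=0$. In contrast, $G_\tau(\zeta_\tau)=-\Lambda+\Theta(\zeta_\tau)$ with $\Theta(\zeta_\tau)$ negative and bounded away from zero. So the minimizers approach $\zeta_\tau$. Near that point $G_\tau/\Lambda$ converges in $C^2$ to $\av{\psi_\tau^0}$, which has zero gradient and positive definite Hessian at $\zeta_\tau$. For large $\Lambda$ the minimizer is therefore unique, nondegenerate, continuous in $\tau$ and close to $\zeta_\tau$, and the minimum is negative. Near it, $A\equiv0$ and $\partial_\Omega B>1$. Lemma~\ref{select} applies.
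\end{proof}

These instabilities are robust. A change of $a_KK$ and $a_LL$ that is small in $L^1$ changes $Q$ uniformly little. The sign change of $\im Q$ given by (\ref{trans}) survives, so all critical modes remain close to $(\omega_c,k_c)$.

\subsection*{Nonlinear travelling waves}

It remains to check that the linear result is visible in the full equation. Let $V_0$ and $S$ depend on the control parameter in such a way that
\[
S[V_0+U]-S[V_0]=sU+\mathcal N(s,U),
\]
with $\mathcal N$ smooth and $\mathcal N=O(U^2)$. For smooth $S$ this covers control by the input $I_0$, as in \cite{Hutt}, wherever $S''(V_0)\ne0$. The argument below is the standard one for bifurcation from a simple eigenvalue \cite{CR}.

\begin{theorem}\label{nonlin}
Let $(d,n)\neq(1,1)$, and take the kernels of Theorem~\ref{main}(b). There are $C^1$ functions $s(\alpha)$ and $\omega(\alpha)$, defined near $\alpha=0$, with $s(0)=s_c$ and $\omega(0)=\omega_c$, such that (\ref{field}) has at gain $s(\alpha)$ a periodic travelling wave
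\[
V=V_0+\alpha\cos\big(\omega(\alpha)t+k_cx_1\big)+O(\alpha^2).
\]
\end{theorem}

\begin{proof}
Put $V=V_0+U(\theta)$ with $\theta=\omega t+k_cx_1$ and $U$ in the real space $H^1(\R/2\pi\mathbb Z)$. Equation (\ref{field}) becomes
\[
U=\mathcal Q_\omega[sU+\mathcal N(s,U)],
\]
where $\mathcal Q_\omega$ multiplies the $j$th Fourier coefficient by $Q(ij\omega,|j|k_c)$. The $\omega$-derivatives of these multipliers tend to zero as $|j|\to\infty$, uniformly for $\omega$ near $\omega_c$. For $n\ge2$ this follows from the growth of $P$. For $d\ge2$ it follows from the growth of $P$ together with the decay of $j_d$. Hence $\mathcal Q_\omega$ is $C^1$ in the operator norm.

Substitute $U=\alpha(\cos\theta+W)$, where $W$ has no first harmonics, and divide by $\alpha$. The resulting equation is $C^1$ and is solved by $(\alpha,W,s,\omega)=(0,0,s_c,\omega_c)$. Its derivative in $W$ has the multipliers $1-s_cQ(ij\omega_c,|j|k_c)$, $j\ne\pm1$. These tend to one, and they are nonzero because the critical mode is unique. The derivative in $(s,\omega)$ maps onto the first harmonics, because $Q=1/s_c$ is real and $\partial_\omega\im Q\ne0$. The implicit function theorem gives the branch. Since $\mathcal Q_\omega$ gains $n$ derivatives, the solutions are classical.
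\end{proof}

\section{Summary}

With distance-dependent delay, one change of sign from local excitation to lateral inhibition is enough for a wave to be the first instability. Weak damping, an outer excitatory zone and large propagation speeds are all unnecessary. The only exception is the first-order field on the line with a common speed, where no kernel allows a wave to precede the stationary instability. In two and three dimensions such a field does admit waves, and their attainable phase speeds are exactly those above the propagation speed. For oscillators on the line with narrow excitation and broad inhibition, criterion (\ref{crit}) decides whether waves precede stationary patterns by a finite margin. Gaussian kernels always satisfy it.

Some questions remain. The kernels of Theorem~\ref{main}(b) have a small ratio $a_L/a_K$, and we give no explicit value of $\eps$. For $d\ge2$ we have not decided whether phase speeds below $v_L$ occur in the cases not covered by Theorem~\ref{main}(a). The stability of the nonlinear waves is also not addressed. The amplitude equations of \cite{VCM} are the natural tool for that problem.

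\appendix
\section*{Appendix: Two kernel transforms}

\paragraph{The planar identity (\ref{planar}).}
By Sonine's classical integral \cite{Watson}, the function $(2\pi)^{-1}(\omega^2-|\xi|^2)^{-1/2}$ on the disc $|\xi|<\omega$ in $\R^2$ has Fourier transform $\sin(\omega r)/r$. In particular it has mass $\omega$. The uniform probability measure on the circle of radius $k$ has transform $J_0(kr)$. Thus (\ref{planar}) holds with $p_\omega$ the radial density of their convolution,
\[
p_\omega(\kappa)=\frac\kappa{2\pi}\int\frac{d\theta}{\sqrt{4k\kappa\,(z-\sin^2(\theta/2))}},\qquad z=\frac{\omega^2-(k-\kappa)^2}{4k\kappa}.
\]
The integral runs over those $\theta\in(-\pi,\pi)$ for which the radicand is positive. For $\omega\le k$ and $\kappa>0$ we have $z<1$. The substitution $\sin(\theta/2)=\sqrt z\,\sin\varphi$ gives
\[
p_\omega(\kappa)=\frac1\pi\sqrt{\frac\kappa k}\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1-z\sin^2\varphi}}\quad\text{if }z>0,
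\]
and $p_\omega(\kappa)=0$ otherwise. Since $z$ increases with $\omega$, the function $p_\omega(\kappa)$ is nondecreasing in $\omega$.

\paragraph{The profile $u$.}
Let $\chi_0$ be smooth, even, nonincreasing on $[0,\infty)$, and positive exactly on $(-\frac12,\frac12)$. Put
\[
\Phi(\kappa)=(\chi_0*\chi_0)(\kappa)\,e^{-|\kappa|}\big(3+3|\kappa|+\kappa^2\big).
\]
The convolution is even, nonincreasing on $[0,\infty)$ and positive exactly on $(-1,1)$. The remaining factor has derivative $-\kappa(1+\kappa)e^{-\kappa}$ for $\kappa>0$. Hence $\Phi'<0$ on $(0,1)$, and $\Phi=0$ on $[1,\infty)$.

That remaining factor is a positive multiple of the Fourier transform of $(1+r^2)^{-3}$. So the even function $h$ with cosine transform $\Phi$ is the convolution of $(1+r^2)^{-3}$ with a nonnegative, nonzero Schwartz function. It is smooth and satisfies $h\asymp(1+|r|)^{-6}$. Define
\[
u(r)=\int_r^\infty t\,h(t)\,dt .
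\]
Then (\ref{u}) holds. Integration by parts gives $\phi_u(\kappa)=-\Phi'(\kappa)/\kappa$ for $\kappa\neq0$, and $\phi_u(0)=\int_0^\infty u\,dr>0$. Thus $\phi_u$ is positive on $(-1,1)$ and zero elsewhere.

Finally, let $f$ be continuous and integrable on $[0,\infty)$ with compactly supported cosine transform $\phi$. Fourier inversion gives $f(r)=\pi^{-1}\int\phi(y)e^{iyr}dy$. Therefore
\[
\int_0^\infty f(r)e^{-\zeta r}dr=\frac1\pi\int\frac{\phi(y)}{\zeta-iy}\,dy\qquad(\re\zeta>0).
\]
Letting $\zeta\to i\kappa$ with $\kappa\notin\operatorname{supp}\phi$ yields (\ref{hilbert}).

\end{document}
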